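\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{facts}[theo]{Facts}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ip}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hilb}{Hilb}

\title[On the Hilbert map for linear complexes]{On the Hilbert map for degeneracy loci of linear complexes}
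\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the map $\rho$ which sends an $m$-dimensional space of skew-symmetric forms on $\CC^n$ to its degeneracy scheme in $\PP^{n-1}$. For $3\le m\le n-2$ and $(m,n)\ne(3,6)$ we prove that $\rho$ is injective, with injective differential, on the whole set of spaces whose degeneracy scheme has the expected dimension. Nothing is assumed on the singularities of this scheme. We also show that in codimension three $\rho$ fails to be an open immersion.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a complex vector space of dimension $n$ and let $U\subset\wedge^2V^*$ be a subspace of dimension $m$, with $3\le m\le n-2$. In classical terms, $U$ is a linear system of linear complexes of lines in $\PP=\PP(V)$. It defines a morphism
$$\phi_U:U\otimes\cO_\PP\longrightarrow\Omega_\PP(2),$$
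whose maximal minors define a scheme $X_U$, supported on the set of centres of the complexes. We call $U$ \emph{admissible} if $X_U$ has the expected codimension $c=n-m$. The admissible systems form an open subset $\cU$ of the Grassmannian $G(m,\wedge^2V^*)$, and there is a morphism
$$\rho:\cU\longrightarrow\Hilb(\PP),\qquad U\mapsto X_U .$$

Castelnuovo \cite{Ca} recovered a general $U$ from $X_U$ for $(m,n)=(3,5)$, where $X_U$ is a projected Veronese surface. For $(m,n)=(4,6)$ one gets the Palatini threefolds, and the main theorem of Fania and Mezzetti \cite{FM} says that $\rho$ is birational onto a component of the Hilbert scheme. This was extended by Faenzi and Fania \cite{FF} and then by Tanturri \cite{T1}. By \cite{T1}, $\rho$ is generically injective for $(m,n)\ne(3,6)$, and it is birational onto a component $\cH$ for $m\ge4$; see \cite{Me} for a survey. In codimension two, injectivity also follows from a cohomological criterion of Araujo and Corr\^ea \cite[Theorem 1.1]{AC}, which needs no generality.

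In higher codimension the quoted results concern a general $U$, for which $X_U$ is a normal variety. Our main result removes this restriction entirely.

\begin{theo}\label{main}
Let $3\le m\le n-2$ and $(m,n)\neq(3,6)$. Then $\rho:\cU\to\Hilb(\PP)$ is injective, and its differential is injective at every point of $\cU$.
\end{theo}

In particular, two admissible systems are projectively equivalent if and only if their degeneracy schemes are, and $U$ and $X_U$ have the same stabilizer in $PGL(V)$. For $m\ge4$, Zariski's Main Theorem identifies the whole of $\cU$ with an open subset of the normalization of $\cH$. The exception is necessary, since $\rho$ has degree $4$ for $(m,n)=(3,6)$, see \cite{BM}. So is the bound $m\ge3$, since for $m=2$ and $n\ge5$ the fibres have positive dimension, see \cite{T2}.

The schemes in Theorem \ref{main} can be reducible and non-reduced. In \S\ref{open} we will meet admissible systems for which the ideal of $X_U$, at the generic point of a component, is a power $(y_1,y_2,y_3)^r$. Such an ideal is generated by the maximal minors of any general $r\times(r+2)$ matrix of linear forms in the $y_i$. Thus $\phi_U$ cannot be reconstructed locally.

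It is natural to ask whether $\rho$ is even an open immersion. This holds for the webs considered in \cite{FM}, but not in general.

\begin{theo}\label{second}
If $c=2$, then $\rho$ is an open immersion. If $c=3$ and $m\ge4$, then $\rho$ is not an open immersion, and $\Hilb(\PP)$ is singular at some points of $\rho(\cU)$.
\end{theo}

Our starting point is the description of the dualizing sheaf of $X_U$ as a symmetric power, which is also used in \cite{T1}. We do not extract a root of this sheaf. Instead we compute, in \S\ref{syz}, its highest linear syzygies, which are given by exterior powers of the forms in $U$. In \S\ref{inj} we compare these syzygies for two systems with the same degeneracy scheme. This proves Theorem \ref{main} except in codimension three and four, which are treated in \S\ref{low}. The last section contains the proof of Theorem \ref{second}.

\section{Notations and Preliminaries}

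Throughout the paper we put
$$c=n-m,\qquad d=c-1,\qquad k=\lfloor n/2\rfloor,\qquad \mu=\min(c,k)\ge2 .$$
We regard $u\in\wedge^2V^*$ also as the map $V\to V^*$, $x\mapsto ux=\iota_xu$, and $\beta\in\wedge^2V$ as the map $V^*\to V$, $h\mapsto\iota_h\beta$. The composition $u\beta u$ is then a $2$-form. Powers $u^j$ are exterior powers. We set $(x\wedge y)\ip=\iota_y\iota_x$ and $\langle\beta,u\rangle=\beta\ip u$.

For $x\in V$ and $K\subset V$ we write
$$Ux=\{ux\mid u\in U\},\qquad U_K=\{u\in U\mid uK=0\}.$$
So $[x]\in X_U$ if and only if $U_x\ne0$. The ideal of $\wedge V^*$ generated by a set $P$ of linear forms is denoted by $(P)$. The symbol $W_3$ always stands for some $3$-dimensional subspace of $V^*$.

We will use the following standard facts of linear algebra.

\begin{facts}\label{linalg}\
\begin{itemize}
\item[(a)] For $j\ge2$ one has $\beta\ip u^j=j\,u^{j-2}\wedge\big(\langle\beta,u\rangle u+(j-1)u\beta u\big)$.
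\item[(b)] If $\rk u\ge2(a+j)$, multiplication by $u^j$ is injective on $\wedge^aV^*$. If $u\wedge w=0$ for a non-zero $2$-form $w$, then $\rk u\le4$; if moreover $\rk u=4$, then $w\in\wedge^2(uV)$.
\item[(c)] A tensor $\sum a_i\otimes b_i\in\wedge^2V^*\otimes\wedge^2V^*$ is called a \emph{curvature tensor} if it satisfies the first Bianchi identity $\sum a_ix\wedge b_i=0$ for all $x\in V$. Such a tensor is symmetric, and $\sum a_i\wedge b_i=0$.
\end{itemize}
\end{facts}

\begin{lemma}\label{forbidden}
Let $U$ be admissible.
\begin{itemize}
\item[(i)] Every non-zero $u\in U$ has $\dim\ker u\le m$, that is $\rk u\ge c$.
\item[(ii)] If $x\ne0$ and $\dim Ux\le1$, some irreducible component of $X_U$ is a cone with vertex $[x]$.
\item[(iii)] If $c\ge3$, no $3$-dimensional subspace of $U$ lies in $(\gamma,\gamma')$ or in $(\gamma)+\wedge^2W_3$, where $\gamma,\gamma'\in V^*$.
\end{itemize}
\end{lemma}

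\begin{proof}
(i) holds because $\PP(\ker u)\subset X_U$ and $\dim X_U=m-1$.

(ii) An $(m-1)$-dimensional subspace of $U_x$ is a system of forms on $V/\CC x$. Its degeneracy locus is non-empty, since every pencil contains a degenerate form. Hence it has codimension at most $c$, and the cone over it lies in $X_U$.

(iii) In the first case $X_U$ would contain $\{\gamma=\gamma'=0\}$. In the second case the subspace meets $(\gamma)$ trivially, by (i). So it has a basis $\gamma\wedge l_i+y_{i+1}\wedge y_{i+2}$, with indices modulo $3$, where the $y_i$ form a basis of $W_3$. Then $X_U$ would contain $\{\gamma=\sum y_il_i=0\}$. Both loci have codimension at most $2$.
\end{proof}

\begin{lemma}\label{koszul}
Let $U$ be admissible.
\begin{itemize}
\item[(i)] If $w\in\wedge^2V^*$ and $wx\in Ux$ for general $x$, then $w\in U$.
\item[(ii)] If $c\ge3$, the product $\Sym^2U\to\wedge^4V^*$ is injective.
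\item[(iii)] If $c\ge5$, a form in $\wedge^4V^*$ which lies in $(Ux)$ for general $x$ is zero.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u_i$ be a basis of $U$. Consider the complex of graded free $\Sym V^*$-modules generated by
$$0\to\Sym^aU\to\Sym^{a-1}U\otimes V^*\to\dots\to U\otimes\wedge^{a-1}V^*\to\wedge^aV^*,$$
with differential $\sum\partial/\partial u_i\otimes(u_ix\wedge\cdot)$, which is linear in $x$. Outside the cone over $X_U$ it resolves the vector bundle $\wedge^a(V^*/Ux)$. So it is acyclic for $a\le c$, by the Buchsbaum--Eisenbud criterion \cite[Theorem 20.9]{E}. For $a<c$ its cokernel is torsion free, because its associated primes have height at most $a$.

Taking $a=1$ and $a=4$ we get (i) and (iii), for degree reasons. An element of the kernel in (ii) gives a constant cycle in $U\otimes\wedge^2V^*$ for $a=3$. This cycle is a boundary, hence zero.
\end{proof}

\section{Linear syzygies of the dualizing sheaf}\label{syz}

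In this section $U$ is admissible. Let $S=\Sym U^*$ be the ring of polynomial functions on $U$. We denote by $t$ the variable point of $U$, that is the tautological element of $S_1\otimes\wedge^2V^*$. For $n$ even, $\Pf\in S_k$ is its pfaffian. Let $\cC$ be the cokernel of $\phi_U^*:T_\PP(-2)\to S_1\otimes\cO_\PP$, and put
$$\cZ_e=\ker(S_e\otimes\cO_\PP\to\Sym^e\cC).$$
We recall the properties of the Eagon--Northcott family of complexes, see \cite[\S A2.6 and Theorem A2.10]{E}.

\begin{facts}\label{EN}\
\begin{itemize}
\item[(a)] For $1\le e\le c$ the sheaf $\cZ_e$ has a locally free resolution. Its terms are $S_{e-j}\otimes\wedge^j(T_\PP(-2))$ in homological degree $j-1$, for $1\le j\le e$, and sums of copies of $\wedge^j(T_\PP(-2))$ in homological degree $j-m$, for $m+e\le j\le n-1$.
\item[(b)] $X_U$ is Cohen--Macaulay, and
$$\Sym^d\cC\cong\mathcal Ext^c(\cO_{X_U},\cO_\PP(2-n))=\omega_{X_U}(2).$$
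\item[(c)] The complexes commute with base change. Hence, in a family of admissible systems, $\cO_{X_U}$, $\Sym^e\cC$ and $\cZ_e$ are flat over the base, and the isomorphism in (b) still holds.
\end{itemize}
\end{facts}

For $1\le a\le n$ we have $H^0(\Omega_\PP^{a-1}(a))=\wedge^aV^*$, and we define
$$M^a_e=H^0(\Omega_\PP^{a-1}(a)\otimes\cZ_e)\subset S_e\otimes\wedge^aV^* .$$
These are spaces of linear syzygies, as in Green's Koszul cohomology \cite{G}. Since $\Omega_\PP^{a-1}(a)$ is a subbundle of $\wedge^{a-1}V^*\otimes\cO_\PP(1)$, an element lies in $M^a_e$ if and only if all its contractions with $a-1$ vectors lie in $M^1_e$. Now $M^1_e$ contains $tv$ for every $v\in S_{e-1}\otimes V$. Therefore $M^{2j}_e$ contains $S_{e-j}\,t^j$.

\begin{lemma}\label{bott}
Let $F_j=\Omega_\PP^{a-1}(a)\otimes\wedge^j(T_\PP(-2))$, with $1\le j\le n-1$. Then $H^q(F_j)=0$, except possibly in the following cases:
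\begin{itemize}
\item[(1)] $q=j-1$ and $j\le a\le2j\le n$; here the dimension is $\binom n{2j-a}$;
\item[(2)] $q=j-2$, $2j>n$ and $a<j$.
\end{itemize}
\end{lemma}

\begin{proof}
By Bott's formula, for $a-n\le s\le a-1$ the only non-zero cohomology group of the bundles $\Omega_\PP^{a-1}(s)$ is $H^{a-1}(\Omega_\PP^{a-1})=\CC$.

If $2j\le n$, we use the left Koszul resolution of $F_j$. Its terms are $\wedge^{j-l}V\otimes\Omega_\PP^{a-1}(a-j-l)$, for $0\le l\le j$. All twists are in the above range, and only $l=a-j$ contributes.

If $2j>n$, we use the right Koszul resolution. Its terms are $\wedge^{j+1+l}V\otimes\Omega_\PP^{a-1}(a+1+l-j)$, for $0\le l\le n-j-1$. Again all twists are in the range, and only $l=j-1-a$ contributes.
\end{proof}

\begin{prop}\label{structure}
Let $1\le e\le c$.
\begin{itemize}
\item[(i)] A general element of $U$ has rank at least $2\mu$.
\item[(ii)] The map $S_{e-1}\otimes V\to M_e^1$, $v\mapsto tv$, is surjective. It is bijective if $e\le\mu$.
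\item[(iii)] The map $S_e\to H^0(\Sym^e\cC)$ is surjective. Its kernel is $\Pf\cdot S_{e-k}$ for $n$ even and $0$ for $n$ odd. In particular, if $e<k$, no non-zero $b\in S_e$ satisfies $bV^*\subset M^1_e$.
\item[(iv)] Let $e\le d$ and $j=\min(e,k)$. Then $M_e^{2j}=S_{e-j}\,t^j$. If $j\ge2$, every element of $M_e^{2j-2}$ can be written uniquely as
$$t^{j-2}\wedge(b\,t+t\beta t),\qquad b\in S_{e-j+1},\quad\beta\in S_{e-j}\otimes\wedge^2V .$$
\end{itemize}
\end{prop}

\begin{proof}
We tensor the resolution of $\cZ_e$ with $\Omega_\PP^{a-1}(a)$ and consider the hypercohomology spectral sequence. For $j\le e$, the groups of types (1) and (2) in Lemma \ref{bott} lie in total degrees $0$ and $-1$ respectively. For $j\ge m+e$ they lie in total degrees $m-1\ge2$ and $m-2\ge1$. Hence
\begin{equation}\label{bound}
\dim M_e^a\le\sum_{j\le\min(e,k),\ j\le a\le2j}\binom n{2j-a}\dim S_{e-j}.
\end{equation}
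If there are no terms in degrees $\pm1$, then equality holds and $H^1$ vanishes.

(i) Take $e=\mu$ and $a=2\mu$. There is no term in degree $-1$. A term in degree $1$ requires $m=3$ and $a<n-1$; but $m=3$ gives $\mu=k$, so $a\ge n-1$. Thus $\dim M_\mu^{2\mu}=1$ for every admissible $U$.

By Grauert's theorem these spaces form a line bundle on the open subset of $(\wedge^2V^*)^m$ consisting of the bases $(u_i)$ of admissible systems. The element $t^\mu$ is a section of it. Its zero locus lies in $\{u_1^\mu=u_2^\mu=0\}$, which has codimension at least $2$. So the zero locus is empty.

(ii) For $a=1$ the only term in degree $0$ is $S_{e-1}\otimes V$. For $e\le k$ there is no term in degree $-1$.

(iii) For $a=n$ there are no terms in degrees $\pm1$. So $H^1(\cZ_e)=0$, and $H^0(\cZ_e)=M^n_e$ has the dimension given by \eqref{bound}. If $n$ is even and $e\ge k$, it contains $\Pf\cdot S_{e-k}$, and $\Pf\ne0$ by (i). Finally, $bV^*\subset M_e^1$ means that $b$ gives the zero section of $\Sym^e\cC$.

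(iv) We have $j\le\mu$, so the first assertion follows from (i) and \eqref{bound}. The displayed elements lie in $M_e^{2j-2}$, by Facts \ref{linalg}(a). In view of \eqref{bound}, it is enough to prove uniqueness.

Suppose that such an element is zero. By (i) and Facts \ref{linalg}(b) we have $t(b+\beta t)=0$. The matrix $b+\beta t$ has degree $e-j+1<\mu$. Indeed this degree is $1$ if $j=e$; otherwise $\mu=k$ and it is at most $k+1-m$. So $b+\beta t=0$ by (ii), and $t\beta=-b$ by transposition. Then $b=0$ by (iii), and $\beta=0$ by (ii).
\end{proof}

\section{Injectivity of the map $\rho$}\label{inj}

From now on, and until the end of \S\ref{low}, we assume $(m,n)\ne(3,6)$. We fix an admissible $U$ and treat together the following two situations.
\begin{itemize}
\item[(I)] $R=\CC$, and $U'$ is an admissible system, with basis $u_i'$, such that $X_{U'}=X_U$.
\item[(II)] $R=\CC[\epsilon]/(\epsilon^2)$, and $U'\subset\wedge^2V^*\otimes R$ is a tangent vector at $U$ in the kernel of $d\rho$. It has a basis $u_i'=u_i+\epsilon\,\delta(u_i)$, where $u_i$ is a basis of $U$ and $\delta:U\to\wedge^2V^*$ is linear.
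\end{itemize}
Theorem \ref{main} says that $U'=U\otimes R$ in both situations.

We put $S'=R[t_1',\dots,t_m']$ and $t'=\sum t_i'u_i'$. Let $\bar U$ be $U'$ in (I) and $U$ in (II), and let $\bar u_i$ be its given basis.

\begin{definition}
An \emph{equivalence of degree $e$} is an $R$-linear isomorphism $A:S_e'\to S_e\otimes R$ such that
$$A(f\,t'v)\in M^1_e\otimes R\qquad\text{for all } f\in S'_{e-1},\ v\in V.$$
In situation (II) we also require $A$ to be the identity modulo $\epsilon$.
\end{definition}

Here $A$ acts on the coefficients of exterior forms. So it commutes with contraction, and with multiplication by forms with coefficients in $R$. It follows that $A(f\,t'^j)\in M_e^{2j}\otimes R$ for all $f\in S'_{e-j}$.

The following cases can occur:
\begin{itemize}
\item[$\alpha$)] $n\le2m$, so that $d<k$;
\item[$\beta$)] $n\ge2m+2$ is even, so that $d\ge k$;
\item[$\gamma$)] $n\ge2m+1$ is odd, so that $d\ge k$.
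\end{itemize}

\begin{claim}\label{exists}
In cases $\alpha$) and $\gamma$) there is an equivalence of degree $d$. In case $\beta$) there is an equivalence of degree $k-m$.
\end{claim}

\begin{proof}
By Facts \ref{EN} there is an isomorphism $\Sym^d\cC'\to\Sym^d\cC\otimes R$. In (II) we compose it with the inverse of its reduction, so that it becomes the identity modulo $\epsilon$. Let $A$ be the induced map on global sections. These sections are described by Proposition \ref{structure}(iii), which extends to (II) by flatness. The element $f\,t'v$ gives the zero section of $(\Sym^d\cC')(1)$. Hence $A$ is an equivalence in cases $\alpha$) and $\gamma$).

In case $\beta$), $A$ is an isomorphism $(S'/\Pf')_d\to(S/\Pf)_d\otimes R$, and it has the same properties modulo $\Pf$. Put $e=d-k+1=k-m$. By Proposition \ref{structure}(iv) and Facts \ref{linalg}(a),
$$M_d^{2k-2}=S_e\,t^{k-1}\ \oplus\ \Pf\cdot S_{e-1}\otimes\wedge^{2k-2}V^*.$$
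So the rule $A(g\,t'^{k-1})\equiv A_e(g)\,t^{k-1}\pmod{\Pf}$ defines a map $A_e:S_e'\to S_e\otimes R$. In (I) it is invertible, since the same construction applies to $A^{-1}$. In (II) it is the identity modulo $\epsilon$.

Let $\eta=A_e(f\,t'v)$, with $f\in S'_{e-1}$ and $v\in V$. Then
$$\eta\wedge t^{k-1}\equiv A(f\,t'v\wedge t'^{k-1})=\tfrac1kA(f\,\iota_vt'^k)\equiv0\pmod{\Pf}.$$
Therefore $\eta\wedge t^{k-1}=\frac1k\iota_wt^k=tw\wedge t^{k-1}$ for some $w\in S_{e-1}\otimes V\otimes R$. By Facts \ref{linalg}(b) we get $\eta=tw$. So $A_e$ is an equivalence.
\end{proof}

We settle case $\gamma$) first.

\begin{prop}\label{odd}
In case $\gamma$) one has $U'=U\otimes R$.
\end{prop}

\begin{proof}
Here $n=2k+1$ and $\mu=k\ge m$. Let $A$ be an equivalence of degree $d$, and put $e=d-k+1=k-m+1$. By Proposition \ref{structure}(iv), for $f\in S'_{e-1}$ and $g\in S'_e$ we can write
\begin{equation}\label{top}
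A(f\,t'^k)=a(f)\,t^k,\qquad A(g\,t'^{k-1})=t^{k-2}\wedge\big(b(g)\,t+t\beta(g)t\big).
\end{equation}
The maps $a,b,\beta$ are $R$-linear, with values of degrees $e-1$, $e$, $e-1$. In (II), $\beta$ is divisible by $\epsilon$.

It is enough to show that $\beta=0$. Indeed, assume this and put $\psi=\sum b(t_i'f)u_i'$. For all $v\in V$ we get
$$\psi v\wedge t^{k-1}=A(f\,t'v\wedge t'^{k-1})=a(f)\,tv\wedge t^{k-1},$$
so $\psi=a(f)\,t$. If $f$ is a monomial, then $a(f)$ is a unit of $R$ at a general point $t\in U$, because $A$ is bijective and $t'^k$ has non-zero reduction. Hence $t\in U'$, and $U'=U\otimes R$.

We will prove that $\beta$ vanishes on a general line $\ell\subset\PP(U)$.

\smallskip
\emph{Step 1: a subbundle of $\bar U\otimes\cO_\ell$.} Let $p\in S_k\otimes V$ correspond to $t^k$ under $\wedge^{n-1}V^*\cong V$. Then $p\ne0$ and $tp=0$. By Proposition \ref{structure}(ii) the components of $p$ have no common factor, so $p$ has no zeros on $\ell$. Thus
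\begin{equation}\label{kernel}
\ker\big(t:V\otimes\cO_\ell\to V^*\otimes\cO_\ell(1)\big)\cong\cO_\ell(-k).
\end{equation}
Let $V_0$ be the span of $p(\ell)$. The image of $V_0\otimes\cO_\ell$ is a subsheaf of $V^*\otimes\cO_\ell(1)$ of degree $k$ and rank $\dim V_0-1$. Hence $\dim V_0\ge k+1>m$.

Let $\cS\subset\bar U\otimes\cO_\ell$ be the kernel of $u\mapsto up$. By Lemma \ref{forbidden}(i) we have $H^0(\cS)=0$. Moreover $\rk\cS\le m-2$. Otherwise, by Lemma \ref{forbidden}(ii), some component of $X_U$ would be a cone with vertex at infinitely many points of the curve $p(\ell)$. It would then contain $\PP(V_0)$, whose dimension is too large.

So $\cS$ is the direct sum of $\cS_1\cong\cO_\ell(-1)^r$, with $r\le m-2$, and of line bundles of degree at most $-2$. In particular
\begin{equation}\label{sections}
H^0\big((\Sym^d\cS)(d)\big)=H^0\big((\Sym^d\cS_1)(d)\big).
\end{equation}
The quotient of $\bar U\otimes\cO_\ell$ by $\cS_1$ is a globally generated bundle of degree $r$. Hence $\cS_1$ is the common kernel of some maps $\lambda:\bar U\otimes\cO_\ell\to\cO_\ell(q)$ with $0\le q\le m-2$. We view each $\lambda$ as a linear form in the $t_i'$, with coefficients in $H^0(\cO_\ell(q))$. We restrict the values of $A,b,\beta$ to $\ell$, and extend these maps linearly over the homogeneous coordinate ring of $\ell$.

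\smallskip
\emph{Step 2: each $\lambda$ has a lift $\lambda'$ over $R$ such that $A(\lambda'S'_{d-1})=0$.} Elements of $M^1_d$ vanish on $p$. Therefore
\begin{equation}\label{vertical}
\sum_iu_i'(v,p)\,A(t_i'F)=0\qquad(F\in S'_{d-1},\ v\in V).
\end{equation}
At a general point of $\ell$ the linear forms $u\mapsto u(v,p)$ span the annihilator of $\cS$.

In (I) we regard $A$ as a section of $\Sym^d\bar U\otimes\cO_\ell(d)$. By \eqref{vertical} it lies in $(\Sym^d\cS)(d)$, and by \eqref{sections} it lies in $(\Sym^d\cS_1)(d)$. So we can take $\lambda'=\lambda$.

In (II) we write $A=1+\epsilon\dot A$ and regard $\dot A$ as a section of the same bundle. The tautological line bundle spanned by $t$ lies in $\cS$, so it is a direct summand of $\cS_1$. By \eqref{vertical}, the contraction of $\dot A$ with any form annihilating $\cS$ is proportional to the symmetric power $t^{\cdot(d-1)}$. So $\dot A$ lies in the subbundle $(t^{\cdot(d-1)}U+\Sym^d\cS)(d)$. Now $t^{\cdot(d-1)}\cS$ is a direct summand of $\Sym^d\cS$. Hence the class of $\dot A$ modulo $t^{\cdot(d-1)}U$ lifts to a section of $(\Sym^d\cS)(d)$. By \eqref{sections}, $\dot A$ lies in $(t^{\cdot(d-1)}U+\Sym^d\cS_1)(d)$.

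It follows that $\dot A(\lambda F)=\nu F(t)$ for all $F$, with a fixed $\nu\in H^0(\cO_\ell(q+1))$. Choose $\dot\lambda\in U^*\otimes H^0(\cO_\ell(q))$ with $\dot\lambda(t)=-\nu$. Since $\lambda(t)=0$, the lift $\lambda'=\lambda+\epsilon\dot\lambda$ has the required property.

\smallskip
\emph{Step 3: conclusion.} Take $g=\lambda'f$ in \eqref{top}, with $f\in S'_{e-1}$. By Step 2 and Facts \ref{linalg}(b) we have $t\big(b(g)+\beta(g)t\big)=0$ on $\ell$. The matrix in brackets has degree $e+q\le k-1$, so it vanishes by \eqref{kernel}. As $t$ is singular, $b(g)=0$. Then $t\beta(g)=0$, and $\beta(g)=0$ by \eqref{kernel} again.

This holds for all $\lambda$ and $f$. Therefore $\beta$, or its coefficient of $\epsilon$ in (II), is a section of $(\Sym^e\cS_1)(e-1)\otimes\wedge^2V$. This bundle is a sum of copies of $\cO_\ell(-1)$. So $\beta$ vanishes on $\ell$.
\end{proof}

Let us now consider cases $\alpha$) and $\beta$). By Claim \ref{exists} there is an equivalence $A$ of some degree $e$ with $1\le e<\mu$. By Proposition \ref{structure}(iv) we can multiply $A$ by a unit of $R$ so that
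$$A(t'^e)=t^e.$$
If $e=1$, this says that $t=\sum A(t_i')u_i'\in U'$, and we are done.

Assume $e\ge2$, so that $c\ge3$. By Proposition \ref{structure}(iv),
$$A(t_i'\,t'^{e-1})=t^{e-2}\wedge g_i,\qquad
g_i=\begin{cases}b_it+t\beta_it&\text{in (I)},\\ t_it+\epsilon(b_it+t\beta_it)&\text{in (II)},\end{cases}$$
where $b_i\in U^*$, $\beta_i\in\wedge^2V$, and $t=\sum t_iu_i$. We define a linear map $\tau:U\to\wedge^2V^*$ by
$$\tau(t)=\sum b_i(t)\bar u_i-t\ \text{ in (I)},\qquad\tau(t)=\sum b_i(t)\bar u_i+\delta(t)\ \text{ in (II)}.$$
In both situations $U'=U\otimes R$ is equivalent to $\tau(U)\subset\bar U$. Note also that $\tau(t)\in\bar U$ implies $t\in\bar U$.

\begin{claim}\label{curv}
For every $t\in U$,
$$\cR(t)=\tau(t)\otimes t+\sum\bar u_i\otimes t\beta_it$$
is a curvature tensor.
\end{claim}

\begin{proof}
Apply $A$ to the identity $\sum u_i'x\wedge t_i'\,t'^{e-1}=\frac1e\iota_xt'^e$. We get
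$$t^{e-2}\wedge\Big(\sum u_i'x\wedge g_i-tx\wedge t\Big)=0.$$
A general $t$ has rank at least $2\mu\ge2e+2$. So the $3$-form in brackets vanishes, by Facts \ref{linalg}(b). This is the claim in (I). In (II) the claim is the coefficient of $\epsilon$ in this identity.
\end{proof}

\begin{prop}\label{high}
In cases $\alpha$) and $\beta$), if $c\ge5$, then $U'=U\otimes R$.
\end{prop}

\begin{proof}
We may assume $e\ge2$. Suppose that $\tau(t)\notin\bar U$. For general $x$ we have $\tau(t)x\notin\bar Ux$, by Lemma \ref{koszul}(i). On the other hand $\tau(t)x\wedge t\in(\bar Ux)$, by Claim \ref{curv}. So $t$ is divisible by $\tau(t)x$ modulo $(\bar Ux)$, and $t\wedge t\in(\bar Ux)$. Lemma \ref{koszul}(iii) gives $t\wedge t=0$, against Lemma \ref{forbidden}(i).
\end{proof}

\section{Codimension three and four}\label{low}

We are left with cases $\alpha$) and $\beta$) for $e\ge2$ and $c\in\{3,4\}$. In case $\beta$) one has $c\ge m+2\ge5$, so we are in case $\alpha$) and $m\ge c$. Since $(3,6)$ is excluded, \emph{in this section $m\ge4$}.

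By Lemma \ref{forbidden}(i), $U$ contains no non-zero decomposable form. By Proposition \ref{structure}(ii), $Ux\ne0$ for $x\ne0$. We call a linear map $\sigma:U\to\wedge^2V^*$ \emph{symmetric} if
$$\sigma(t)\wedge s=\sigma(s)\wedge t\qquad\text{for all }s,t\in U.$$

\begin{rem}\label{cartan}
Let $\gamma:E\to V^*$ and $\sigma:E\to\wedge^2V^*$ be linear maps such that $\sigma(t)\wedge\gamma(s)=\sigma(s)\wedge\gamma(t)$, and let $P=\gamma(E)$. Then
$$\sigma(\ker\gamma)\wedge P=0,\qquad\sigma(E)\wedge(\wedge^2P)=0.$$
The first equality is clear. The second holds because $\sigma(t)\wedge\gamma(s)\wedge\gamma(r)$ is symmetric in $t,s$ and skew in $s,r$. In particular, if $\dim P\ge3$, then $\sigma(E)\subset\wedge^2W_3$ for any $W_3\subset P$.

This applies to $\gamma(s)=sx$ whenever $\sigma$ is symmetric and $\sigma(U)x=0$.
\end{rem}

\begin{lemma}\label{symm}
A symmetric map $\sigma$ is zero in each of the following cases:
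\begin{itemize}
\item[(i)] $\sigma$ is not injective;
\item[(ii)] $\sigma(U)x=0$ for some $x\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose $\sigma\ne0$. We have $\sigma(U)\wedge\ker\sigma=0$. We first exclude that $\sigma(U)\subset\wedge^2W_3$. For a suitable basis $\gamma_i$ of $W_3$, one of the following would hold.
\begin{itemize}
\item $\rk\sigma=1$ and $\ker\sigma\subset(\gamma_1,\gamma_2)$. This contradicts Lemma \ref{forbidden}(iii).
\item $\rk\sigma=2$ and $\ker\sigma\subset(\gamma_1)+\CC\gamma_2\wedge\gamma_3$. Then $\ker\sigma$ meets $(\gamma_1)$ non-trivially.
\item $\rk\sigma=3$ and $\ker\sigma\subset\wedge^2W_3$.
\end{itemize}
In the last two cases $U$ would contain a non-zero decomposable form.

Let $0\ne u\in\ker\sigma$ and $W=uV$. By Facts \ref{linalg}(b), $\dim W=4$ and $\sigma(U)\subset\wedge^2W$. By the previous paragraph $W$ is determined by $\sigma(U)$, so $\ker\sigma\subset\wedge^2W$. Every pencil in $\wedge^2W$ contains a decomposable form. Hence $\ker\sigma=\CC u$.

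Let $K=\ker u$ and $x\in K$. Remark \ref{cartan} gives $\dim Ux\le2$. For $y\in K$ we have $s(x,y)\sigma(t)=t(x,y)\sigma(s)$, so $s(x,y)=0$ because $\rk\sigma\ge2$. Thus $Ux\subset W$.

If $\dim Ux=2$, then $\dim U_x\ge2$, and Remark \ref{cartan} gives
$$\sigma(U_x)=\wedge^2(Ux),\qquad\sigma(U)\wedge\big(\wedge^2(Ux)\big)=0.$$
So the span $D$ of all these lines $\wedge^2(Ux)$ satisfies $D\wedge D=0$ and $D\wedge u=0$. The first equality shows that $D$ is a linear space of decomposable forms. The second shows that $D$ is not of the form $\wedge^2W_3$. Hence the elements of $D$ have a common factor. That is, some non-zero $\gamma\in W$ lies in every $2$-dimensional $Ux$ with $x\in K$.

The maps $U\to W/\CC\gamma$, $s\mapsto sx$, for $x\in K$, now form a linear space of maps of rank at most $1$. So their images lie in a common line, or their kernels contain a common hyperplane. In the first case $U\subset(\gamma,\gamma')+\wedge^2W$ for some $\gamma'\in W$ independent of $\gamma$, so a hyperplane of $U$ lies in $(\gamma,\gamma')$. In the second case a hyperplane of $U$ lies in $(\gamma)+\wedge^2W=(\gamma)+\wedge^2W_3$. Both contradict Lemma \ref{forbidden}(iii).

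(ii) By (i) it is enough to show that $\sigma$ is not injective. Suppose it is, and apply Remark \ref{cartan}. If $\dim Ux\ge3$, then $\sigma(U)\subset\wedge^2W_3$. If $\dim Ux=2$, then $\sigma(U_x)\subset\wedge^2(Ux)$. Both are impossible, as $m\ge4$.

So $Ux=\CC\gamma$, and $\sigma(t)=\gamma\wedge\eta(t)$ for $t\in U_x$, where $\eta:U_x\to V^*/\CC\gamma$ is injective. For $s,t\in U_x$ we have $\eta(t)\wedge s=\eta(s)\wedge t$ modulo $(\gamma)$. Since $\dim U_x\ge3$, Remark \ref{cartan} applied in $V^*/\CC\gamma$ gives $U_x\subset(\gamma)+\wedge^2W_3$. This contradicts Lemma \ref{forbidden}(iii).
\end{proof}

\begin{claim}\label{scalar}
There is $\kappa\in\CC$ such that $\tau(t)=\kappa t$ for all $t\in U$.
\end{claim}

\begin{proof}
We begin with four observations.

First, in (I) the map $A$ carries $M'^1_e$ onto $M^1_e$, since these spaces have the same dimension by Proposition \ref{structure}(ii). So $A^{-1}$ is an equivalence too. Evaluating on a subspace $K\subset V$, we see that $A$ carries the degree $e$ part of the ideal of $U'_K$ onto that of the ideal of $U_K$. Hence in both situations
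\begin{equation}\label{dimK}
\dim U_K=\dim\bar U_K .
\end{equation}

Second, $\tau$ is symmetric. Indeed the tensor $\cR(t)$ is symmetric, so it satisfies the Bianchi identity in its second factor as well. This says that
\begin{equation}\label{linear}
\tau(t)\wedge h+\sum\bar u_i\wedge t\beta_ih=0
\end{equation}
for $h\in tV$. Each coordinate of the left side has the form $h(v)$ with $v\in S_1\otimes V$, and we have just seen that $tv=0$. So $v=0$ by Proposition \ref{structure}(ii), and \eqref{linear} holds for all $h\in V^*$. Let $v_a$ and $v^a$ be dual bases of $V$ and $V^*$, and let $s\in U$. Put $h=sv_a$, multiply by $v^a$ and sum over $a$. We obtain
$$2\,\tau(t)\wedge s=-\sum\bar u_i\wedge(t\beta_is+s\beta_it),$$
and the right side is symmetric in $s$ and $t$.

Third, put $\beta_{xy}=\sum\bar u_i(x,y)\beta_i$. If $s\in U$ and $sx=0$, contraction with $x$ kills the second factor of $\cR(s)$, hence also the first. So
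\begin{equation}\label{contract}
\tau(s)(x,y)\,s+s\beta_{xy}s=0\qquad(x\in\ker s,\ y\in V).
\end{equation}

Fourth, $U$ contains two independent degenerate forms of rank at least $6$. The degenerate forms make up $\PP(U)$ or a hypersurface in it, so it is enough to find one. If all forms in $U$ are degenerate, we use Proposition \ref{structure}(i). Otherwise $n=2k\ge8$ and $\Pf\ne0$. Suppose that all degenerate forms have rank at most $4$, and let $N$ be an irreducible factor of $\Pf$. Then $t^{k-1}$ is divisible by $N^{k-3}$. So $b=\Pf/N^{k-3}$ is a polynomial of degree at most $3$, and $b\,t^{-1}$ is a polynomial matrix. This contradicts Proposition \ref{structure}(iii).

Now let $t\in U$ be degenerate of rank at least $6$, and let $K=\ker t$. There are two possibilities.

\smallskip
\emph{Case 1: $\dim U_K\ge2$ for some such $t$.} Fix $0\ne x\in K$. A general $s\in U_K$ is non-degenerate on $V/K$. If $\tau(t)(x,y)\ne0$ for some $y$, then by \eqref{contract} the inverse of such an $s$ is proportional to the image of $\beta_{xy}$ in $\wedge^2(V/K)$. This is impossible, since $\dim U_K\ge2$. So $\tau(t)x=0$, and the symmetry of $\tau$ gives
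$$\tau(t)\wedge sx=\tau(s)x\wedge t\qquad\text{for all }s\in U.$$
If $sx=0$, then $\tau(s)x=0$. Otherwise we multiply by $sx$ and use $\rk t\ge6$; we get $\tau(s)x\in\CC\,sx$. Therefore $sx\mapsto\tau(s)x$ is a well defined endomorphism of $Ux$, and it is a scalar $\kappa$. Lemma \ref{symm}(ii), applied to $s\mapsto\tau(s)-\kappa s$, gives the claim.

\smallskip
\emph{Case 2: $\dim U_K=1$ for every such $t$.} We show that $\tau(t)\in\bar U$. If not, the first factors $\tau(t),\bar u_i$ of $\cR(t)$ are independent. Then the image $E$ of $\cR(t)$ is spanned by $t$ and the $t\beta_it$, and all its elements vanish on $K$. By symmetry $E\subset\bar U+\CC\tau(t)$, so $\dim E\le2$ by \eqref{dimK}. Hence $\cR(t)$ is the symmetric product of two non-zero forms $w_1,w_2$ which span $E$, and $w_1\wedge w_2=0$. By Facts \ref{linalg}(b), every element of $E$ has rank at most $4$. This is absurd, since $t\in E$.

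So there are independent $t,s\in U$ such that $t,s,\tau(t),\tau(s)$ all lie in $\bar U$. By Lemma \ref{koszul}(ii), $\tau(t)\cdot s=\tau(s)\cdot t$ in $\Sym^2\bar U$. Hence $\tau(t)=\kappa t$ for this $t$ and some $\kappa$. Lemma \ref{symm}(i) now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{inj} we may work under the assumptions of this section. In situation (II), Claim \ref{scalar} gives $\tau(U)\subset U$, as required.

Consider situation (I), and suppose that $U\ne U'$. By Claim \ref{scalar}, $(\kappa+1)t=\sum b_i(t)u_i'$ lies in $U'$ for all $t\in U$. So $\kappa=-1$ and all the $b_i$ vanish. Thus $g_i=t\beta_it$.

We can assume that $e=2$. Indeed $\sum u_i'\otimes g_i=\cR(t)+t\otimes t$ is symmetric, so $g_i=\sum q_{ij}u_j'$ with $q_{ij}=q_{ji}\in S_2$. The map $S_2'\to S_2$ given by $t_i't_j'\mapsto q_{ij}$ sends $t_i't'$ to $g_i$ and $t'^2$ to $t^2$. It is surjective, because the coefficients of $t^2$ span $S_2$ by Lemma \ref{koszul}(ii). So it is an equivalence of degree $2$ with the same $g_i$, and we now call it $A$.

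What we have proved applies also to $A^{-1}$. Hence $A^{-1}(\lambda t)$ has the form $t'\beta't'$ for every $\lambda\in U^*$. Contract $A(t'^2)=t^2$ with $\beta_i$, and subtract $A(t_i't')=t\beta_it$. This gives
$$\big(\langle\beta_i,t'\rangle-t_i'\big)\,t'+t'\beta_it'=A^{-1}\big(\langle\beta_i,t\rangle\,t\big).$$
By the uniqueness in Proposition \ref{structure}(iv), $\langle\beta_i,u_j'\rangle=\delta_{ij}$. Therefore the endomorphism
$$\Theta:\wedge^2V\to\wedge^2V,\qquad x\wedge y\mapsto\beta_{xy},$$
is a projector of rank $m$.

The forms of corank at least $2$ have codimension at most $3$ in $\wedge^2V^*$. As $m\ge4$, there is a non-zero $t\in U$ whose kernel $K$ has dimension $\nu\ge2$. Its rank is $2r\ge4$. Contracting \eqref{linear} with $x\in K$ we get
\begin{equation}\label{trace}
h(x)\,t=\sum u_i'x\wedge t\beta_ih\qquad(h\in V^*).
\end{equation}
A second contraction, with $y\in K$, gives $t\beta_{xy}=0$. So $\Theta$ preserves $\wedge^2K$. By \eqref{contract}, $t\beta_{xy}t=0$ for all $y\in V$. So $\Theta$ preserves $K\wedge V$. It thus induces a projector on $(K\wedge V)/\wedge^2K=K\otimes V/K$, whose trace is at most $m$.

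Let us compute this trace. Choose a complement $Y$ of $K$, a basis $x_a$ of $K$, and the dual forms $x^a$ vanishing on $Y$. Let $w_{ia}$ be the component of $\beta_ix^a$ in $Y$. The trace is $\sum_{a,i}u_i'(x_a,w_{ia})$. Take $x=x_a$ and $h=x^a$ in \eqref{trace}, restrict to $Y$ and multiply by $r\,t^{r-1}$. We find
$$r\,t^r=\sum_iu_i'x_a\wedge\iota_{w_{ia}}t^r=\sum_iu_i'(x_a,w_{ia})\,t^r\qquad\text{on }Y.$$
So the trace equals $\nu r$. But $(\nu-2)(r-1)\ge0$, whence
$$\nu r\ge\nu+2r-2=n-2>m.$$
This contradiction shows that $U=U'$.
\end{proof}

\section{Openness of the map $\rho$}\label{open}

Theorem \ref{second} is the union of the two propositions below. The first one is a standard computation.

\begin{prop}
If $c=2$, then $\rho$ is an open immersion.
\end{prop}

\begin{proof}
Let $X=X_U$ and $N=\cI_X(n-2)$. There is an exact sequence
$$0\to U\otimes\cO_\PP\to\Omega_\PP(2)\to N\to0 .$$
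Since $H^1(\Omega_\PP\otimes T_\PP)=H^2(T_\PP(-2))=0$, we have $\mathrm{Ext}^1(\Omega_\PP(2),N)=0$. So $\mathrm{Ext}^1(N,N)$ is a quotient of $\mathrm{Hom}(U,\wedge^2V^*/U)$. The tangent space $\mathrm{Hom}(\cI_X,\cO_X)$ of the Hilbert scheme injects into $\mathrm{Ext}^1(N,N)$, because $\mathrm{Hom}(\cI_X,\cI_X)=\mathrm{Hom}(\cI_X,\cO_\PP)$. So it has dimension at most $\dim\cU$. By Theorem \ref{main}, $\Hilb(\PP)$ is then smooth at $X$, and $\rho$ is \'etale and injective.
\end{proof}

\begin{prop}
Let $m\ge4$ and $V=L\oplus Y$, with $\dim L=m$ and $\dim Y=3$. Let $U$ be a general $m$-dimensional subspace of $L^*\wedge Y^*$. Then $U$ is admissible, $\rho$ is not an open immersion near $U$, and $\Hilb(\PP)$ is singular at $X_U$.
\end{prop}

\begin{proof}
By generality $U$ contains no non-zero decomposable form. Moreover the determinant of $U\to L^*$, $u\mapsto uy$, defines a smooth plane curve $D\subset\PP(Y)$, of degree $m$ and genus $g\ge3$. We have a sequence
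$$0\to L\otimes\cO_{\PP(Y)}(-1)\to U^*\otimes\cO_{\PP(Y)}\to\mathcal L\to0,$$
where $\mathcal L$ is a line bundle on $D$. It shows that $\cE_0=\Omega_{\PP(Y)}(1)\otimes\mathcal L$ has $H^1(\cE_0)=0$. For $[y]\in D$, the element of $U$ which kills $y$ maps $L$ onto $y^\perp\subset Y^*$. This defines a surjection $L\otimes\cO_D\to\cE_0$.

Let $\pi:\widetilde\PP\to\PP$ be the blow-up of $\PP(L)$, with exceptional divisor $E$. It is the bundle of lines in $L\otimes\cO\oplus\cO(-1)$ over $\PP(Y)$. Let $H$ and $h=H-E$ be the hyperplane classes of $\PP$ and $\PP(Y)$. A rank two quotient bundle $L\otimes\cO_D\to\cE$, with kernel $\mathcal K$, defines a scroll and an ideal
$$Z_\cE=\PP(\mathcal K\oplus\cO_D(-1))\subset\widetilde\PP,\qquad\cJ_\cE=\cI_{Z_\cE}(-(m-3)E).$$
The scroll has dimension $m-1$. We claim that
\begin{equation}\label{push}
\pi_*\cJ_{\cE_0}=\cI_{X_U},\qquad R^i\pi_*\cJ_{\cE_0}=0\quad(i>0).
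\end{equation}

Divide the $L^*$-components of $\pi^*\phi_U$ by the equation of $E$. We obtain a map from $U\otimes\cO$ to
$$F=\ker\big(L^*\otimes\cO(h)\oplus Y^*\otimes\cO(H)\to\cO(H+h)\big).$$
The bundle $F$ is an extension of $L^*\otimes\cO(h)$ by $\Omega_{\PP(Y)}(h+H)$, and the degeneracy scheme of this map is $Z_{\cE_0}$. In particular $X_U$ coincides with $Z_{\cE_0}$ outside $\PP(L)$, so $U$ is admissible.

On a fibre $\PP^2$ of $E\to\PP(L)$ we have $F\cong\cO(1)^{m-1}\oplus\cO^3$. The Eagon--Northcott complex resolves $\cJ_{\cE_0}$ by sums of bundles $\wedge^jF^*(-(m-3)E)$. On such a fibre these split into line bundles of degree at least $-2$. By the theorem on formal functions they have no higher direct images. This gives the second part of \eqref{push}.

Every maximal minor of $\phi_U$ involves at least $m-3$ of the $L^*$-components. Hence
$$\cI_{X_U}\subset\pi_*\cJ_{\cE_0}\subset\cI_{\PP(L)}^{m-3}.$$
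For general $[l]\in\PP(L)$ we have $Ul=Y^*$, and the fibre over $[l]$ misses $Z_{\cE_0}$. So $U_l\otimes\cO\to\cO(1)^{m-1}$ has rank $m-3$ everywhere on this fibre. By the Eagon--Northcott complex its $\binom{m-1}2$ maximal minors are independent, so they span all ternary forms of degree $m-3$. Thus $\cI_{X_U}=\cI_{\PP(L)}^{m-3}$ near $[l]$. The ideals $\cI_{X_U}$ and $\pi_*\cJ_{\cE_0}$ therefore agree at all generic points of $X_U$. Since $X_U$ is Cohen--Macaulay, \eqref{push} follows.

Now deform $\cE_0$, over a smooth pointed curve, to general stable bundles $\cE_z$ on $D$. These depend on $4g-3>g$ moduli, so we can arrange that a general $\cE_z$ is not a twist of $\Omega_{\PP(Y)}|_D$ by a line bundle. As $H^1(\cE_0)=0$, the surjection from $L\otimes\cO_D$ deforms too. By \eqref{push} and base change, the ideals $\pi_*\cJ_{\cE_z}$ define a flat deformation $X_z$ of $X_U$, for $z$ near $0$. Every $X_z$ is invariant under the group $\CC^*$ which rescales $Y$.

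Suppose that $\rho$ is an open immersion near $U$. Then $X_z=X_{U_z}$, with $U_z$ tending to $U$. By Theorem \ref{main}, $U_z$ is $\CC^*$-invariant. Its weights are those of $U$, so $U_z\subset L^*\wedge Y^*$. But $X_z\setminus\PP(L)$ determines $D$ and $\cE_z$. Applying the above description to $U_z$, we see that $\cE_z$ is a twist of $\Omega_{\PP(Y)}|_D$, a contradiction.

Finally, $\rho$ dominates a component of $\Hilb(\PP)$, by \cite{T1}. If $\Hilb(\PP)$ were smooth at $X_U$, it would have dimension $\dim\cU$ there. Theorem \ref{main} would then make $\rho$ an open immersion near $U$.
\end{proof}

\begin{rem}
Let $m\ge4$. We do not decide whether $\rho$ is an open immersion for $c\ge4$. Nor do we decide, for $c\ge3$, whether the component $\cH$ itself is normal along $\rho(\cU)$.
\end{rem}

\end{document}
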